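\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\dt}{\Delta t}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Exact null controllability, minimal time and sharp cost for a fully-discrete parabolic operator with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the implicit Euler finite difference scheme for the 1-D heat equation with dynamic boundary conditions and a bounded space-time potential. Uniformly bounded controls were known to reach an exponentially small target. We prove that the scheme is exactly null controllable if and only if $T>T_*$, where $T_*$ is the time step $\dt$ multiplied by the largest number of mesh steps between a node and the control region. We determine the order of the logarithm of the cost in terms of $T-T_*$, $\dt$ and the mesh size $h$. In particular, the cost stays bounded precisely when $T-T_*$ stays away from zero. With no relation between $h$ and $\dt$, bounded controls reach a target of size $N^{-(1-\delta)N}$ in $N$ time steps, for any $\delta>0$, and this rate is optimal. The proof rests on a discrete Carleman estimate whose large parameter is not limited by $h$ or $\dt$.
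\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}
Fix $T>0$ and an interval $\omega=(a_0,a_1)$ strictly contained in $\Omega=(0,1)$. This paper concerns the discretization in space and time of the control system
\begin{equation}\label{eq:continuous}
\begin{cases}
\partial_t y-\partial_x^2y+by=\mathbf 1_\omega v,&(x,t)\in\Omega\times(0,T),\\
\partial_t y(0,t)-\partial_xy(0,t)+b_{\Gamma_0}(t)y(0,t)=0,&t\in(0,T),\\
\partial_t y(1,t)+\partial_xy(1,t)+b_{\Gamma_1}(t)y(1,t)=0,&t\in(0,T),
\end{cases}
\end{equation}
with bounded potentials. Maniar, Meyries and Schnaubelt \cite{MMS} proved null controllability for heat equations with dynamic boundary conditions. We ask whether the numerical scheme inherits this property, and at what cost.

The closest earlier work is that of Lecaros, Morales, P\'erez and Zamorano \cite{LMPZ}, who treat the scheme considered here. Assuming $\dt\le T^{-2}h^\mu$ with $\mu\ge1$, they obtain uniformly bounded controls and a final state of size $\exp(-C/h^{\min\{\mu/4,1\}})$. This residual comes from two upper bounds on the large parameter in their Carleman estimate, one in terms of $h$ and one in terms of $\dt$.

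Restrictions of the same kind appear in the Carleman estimates for Dirichlet conditions, whether semi-discrete \cite{BLR}, time-discrete \cite{BHS} or fully-discrete \cite{GCHS,Perez}. Recently, L\"u and Wang \cite{LW} reached a target of size $\exp(-c\min\{h^{-4/5},\dt^{-2/5}\})$ for bounded space-time potentials and Dirichlet conditions, in any dimension and with no coupling between $h$ and $\dt$.

When the coefficients do not depend on time, spectral methods are available. They give uniform null controllability for some one-dimensional schemes that are discrete in space only \cite{LZ,ABM}. They have also been applied to time-discrete and fully-discrete problems \cite{Zheng,BHLR,BHSmoments}. Two obstructions to exact null controllability are known. It fails for the equation discretized in time only \cite{Zheng}, and it can fail for finite differences in a square, by an example of O.~Kavian (see \cite{Zuazua}). That example is invoked in \cite{LMPZ} to explain the residual, but it is two-dimensional and does not apply to \eqref{eq:continuous}.

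We show that, for arbitrary bounded potentials, the only obstruction in one dimension is an insufficient number of time steps. We then determine, up to constants, the best compromise between the cost of the control and the size of the final state.

\subsection{Discrete settings}
Let $h=1/(M+1)$, $\dt=T/N$ and $x_i=ih$ for $0\le i\le M+1$. On $\mathbb R^{M+2}$ we use
\[
\langle u,w\rangle=u_0w_0+h\sum_{i=1}^Mu_iw_i+u_{M+1}w_{M+1},\qquad \|u\|^2=\langle u,u\rangle,\qquad \|u\|_\omega^2=h\sum_{x_i\in\omega}u_i^2 .
\]
Subscripts refer to space and superscripts to time. For a sequence of vectors we put
\[
\|u\|_{\omega,m}^2=\dt\sum_{n=1}^m\|u^n\|_\omega^2 .
\]
Functions of $x$ act on vectors by multiplication at the nodes. Define
\[
(\A u)_0=\frac{u_0-u_1}{h},\qquad (\A u)_i=\frac{2u_i-u_{i-1}-u_{i+1}}{h^2}\quad(1\le i\le M),\qquad (\A u)_{M+1}=\frac{u_{M+1}-u_M}{h}.
\]
The scheme of \cite[Section 1.3]{LMPZ} is
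\begin{equation}\label{eq:control}
\frac{y^n-y^{n-1}}{\dt}+\A y^n+b^ny^n=\mathbf 1_\omega v^n\quad(1\le n\le N),\qquad y^0=g,
\end{equation}
and its adjoint is
\begin{equation}\label{eq:adjoint}
\frac{q^n-q^{n+1}}{\dt}+\A q^n+b^nq^n=0\quad(1\le n\le N),\qquad q^{N+1}=q_T .
\end{equation}
The $b_i^n$ are arbitrary real numbers, and $b_0^n$, $b_{M+1}^n$ represent the boundary potentials. We set
\[
B=\max_{i,n}|b_i^n|,\qquad \ell=\max\{a_0,1-a_1\}>0,\qquad d=\lfloor \ell/h\rfloor+1,\qquad T_*=d\,\dt .
\]
Thus $d$ is the number of nodes in the longer component of $[0,1]\setminus\omega$. Our standing assumptions are
\begin{equation}\label{eq:standing}
h\le h_0:=\min\{|\omega|/20,\ \ell/16\},\qquad B\dt\le1/2 .
\end{equation}
The first gives $d\ge16$ and $\ell<dh\le1$. The second makes the scheme well posed. Unless otherwise stated, $c$ and $C$ denote positive constants that depend only on $\omega$.

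A pair $(K,\varepsilon)$ of nonnegative numbers is called \emph{admissible} if for every $g$ there is a control with
\[
\|v\|_{\omega,N}\le K\|g\|,\qquad \|y^N\|\le\varepsilon\|g\| .
\]
If \eqref{eq:control} is null controllable, its \emph{cost} $\mathcal K$ is the least $K$ such that $(K,0)$ is admissible.

\subsection{Main results}
Let $x_*$ be the midpoint of $\omega$. For $s\ge1$ we set
\[
\varphi(x)=(2-|x-x_*|)^2-1\in[0,3],\qquad \Gamma=\Gamma(s)=s\,\frac{\sinh^2(sh)}{h^2},
\]
so that $s^3\le\Gamma\le s\sinh^2s\le e^{3s}$. After reversing time, the principal part of \eqref{eq:adjoint} is
\[
(\PP U)^n=\frac{U^n-U^{n-1}}{\dt}+\A U^n .
\]
We begin with a Carleman estimate for this operator.

\begin{theorem}\label{th:carleman}
Let $h\le h_0$, $\dt>0$, $s\ge1$ and $m\ge1$. Let $\theta_0,\dots,\theta_m>0$ and $\theta_{m+1}\ge0$ be such that the ratios $w_n=\theta_n/\theta_{n-1}$ satisfy
\begin{equation}\label{eq:timeweight}
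w_n^2-w_{n+1}^2\le\Gamma\dt^2\qquad(1\le n\le m).
\end{equation}
Then every sequence $U^0,\dots,U^{m+1}$ with $U^0=U^{m+1}=0$ satisfies
\begin{equation}\label{eq:carleman}
\Gamma\sum_{n=1}^m\theta_n^2\|e^{s\varphi}U^n\|^2\le C\sum_{n=1}^{m+1}\theta_n^2\|e^{s\varphi}(\PP U)^n\|^2+Ce^{12s}\sum_{n=1}^m\Big(\theta_n^2+\frac{(\theta_{n+1}^2-\theta_n^2)_+}{\dt}\Big)\|U^n\|_\omega^2 .
\end{equation}
\end{theorem}

Two comments place this estimate in context.
\begin{enumerate}
\item There is no upper bound on $s$. The weight is a product of a function of space and a function of time, so it differs from that of \cite[Theorem 1]{LMPZ}. We keep only the zero-order term on the left, which is all that we need.
\item Exact lattice commutators with quadratic weights were used for uniqueness problems on the whole lattice by Fern\'andez-Bertolin and Vega \cite{FBV}, and by Fern\'andez-Bertolin, Roncal and Stan \cite{FBRS}. Our computation at the interior nodes is of that type. The additional points here are the dynamic boundary nodes and the discrete time variable.
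\end{enumerate}

The cost of the controls is described by the function
\[
\Lambda(\sigma)=\frac1h\arsinh\frac h\sigma,\qquad\sigma>0 .
\]
It satisfies $\Lambda(\sigma)\le1/\sigma$. It is comparable to $1/\sigma$ for $\sigma\ge h$, and to $h^{-1}\log(2h/\sigma)$ for $\sigma\le h$. For an integer $0\le k\le N$ we write
\[
\sigma_k=T-k\dt+\sqrt{\dt}.
\]
Our second result is a family of observability inequalities.

\begin{theorem}\label{th:obs}
Assume \eqref{eq:standing}. For every integer $0\le k\le N$, the solutions of \eqref{eq:adjoint} satisfy
\begin{equation}\label{eq:obs}
\|q^1\|\le K_k\big(\|q\|_{\omega,N}+\rho_k\|q_T\|\big),
\end{equation}
where
\[
K_k=e^{C\left(1+B^{2/3}+TB+\Lambda(\sigma_k)\right)},\qquad
\rho_k=\begin{cases}(1+ck^2\dt)^{-k},&k\le d,\\ 0,&k>d.\end{cases}
\]
\end{theorem}

For $k=\lfloor N/2\rfloor$ we have $K_k\le\exp(C(1+1/T+B^{2/3}+TB))$, which is the form of the constant in \cite[Theorem 2]{LMPZ}. With $T$ fixed, the remainders compare as follows.
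\begin{enumerate}
\item If $\dt\le T^{-2}h^\mu$ with $\mu>1$, then $\rho_k=0$ for small $h$. The remainder of \cite{LMPZ} disappears.
\item If $\mu=1$, then $\rho_k\le\exp(-c_Th^{-1}\log(1/h))$ for small $h$, in place of $\exp(-Ch^{-1/4})$.
\item For every $h\le h_0$ and large $N$, one has $\rho_k\le\exp(-cN\log N)$. The same holds for Dirichlet conditions (Section \ref{sec:comments}), so the rates of \cite{GCHS,LW} are also improved for the one-dimensional finite difference scheme.
\end{enumerate}

The next result shows that $K_k$ and $\rho_k$ cannot both be improved, apart from the constants and the dependence on $B$.

\begin{theorem}\label{th:sharp}
Assume \eqref{eq:standing}. Let $0\le k\le\min\{N,d\}$, and suppose that $b=0$ or $k\ge d/16$. If $K,\varepsilon\ge0$ are such that
\begin{equation}\label{eq:generic}
\|q^1\|\le K\|q\|_{\omega,N}+\varepsilon\|q_T\|
\end{equation}
for all solutions of \eqref{eq:adjoint}, then
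\begin{equation}\label{eq:sharp}
K\,(T-k\dt)^{1/2}e^{-c\Lambda(\sigma_k)}+\varepsilon\,(1+Ck^2\dt)^k\ge c\,e^{-3TB}.
\end{equation}
\end{theorem}

We can now state the controllability result. Part (ii), including its lower bound, holds for every potential.

\begin{theorem}\label{th:control}
Assume \eqref{eq:standing}.
\begin{enumerate}
\item[(i)] The pair $(K_k,K_k\rho_k)$ is admissible for every $0\le k\le N$.
\item[(ii)] System \eqref{eq:control} is null controllable if and only if $T>T_*$. In that case, with $\sigma=T-T_*+\sqrt{\dt}$,
\[
\frac{c\,e^{-3TB}}{\sqrt{T-T_*}}\;e^{c\Lambda(\sigma)}\ \le\ \mathcal K\ \le\ e^{C(1+B^{2/3}+TB)}\,e^{C\Lambda(\sigma)} .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Fix $T$ and an upper bound for $B$.
\begin{enumerate}
\item[(a)] Along a sequence $(h,\dt)\to(0,0)$, system \eqref{eq:control} is eventually null controllable with bounded cost if and only if $\limsup\dt/h<T/\ell$.
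\item[(b)] For each $\delta\in(0,1)$ there is $K$ such that $(K,N^{-(1-\delta)N})$ is admissible for all large $N$ and all $h\le h_0$. Conversely, let $b=0$. For each $K$ there is $\delta>0$ such that this pair is not admissible when $N$ is large and $T\le T_*$.
\end{enumerate}
\end{corollary}

Section \ref{sec:prelim} collects some elementary tools, and Section \ref{sec:carleman} proves Theorem \ref{th:carleman}. Section \ref{sec:control} proves the other results, and Section \ref{sec:comments} discusses variants and open questions. The computation of the spatial commutator is given in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete calculus formulae}
Summation by parts gives
\begin{equation}\label{eq:form}
\langle\A u,w\rangle=\frac1h\sum_{i=0}^M(u_{i+1}-u_i)(w_{i+1}-w_i).
\end{equation}
Hence $\A$ is self-adjoint, $0\le\A\le4h^{-2}$, and $\A\mathbf 1=0$ for the constant vector $\mathbf 1$. Write $\mathcal E(u)=\langle\A u,u\rangle$. Expanding the products in \eqref{eq:form}, we find for any function $\zeta$ that
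\begin{equation}\label{eq:ims}
\langle\A u,\zeta^2u\rangle=\mathcal E(\zeta u)-\frac1h\sum_{i=0}^M(\zeta_{i+1}-\zeta_i)^2u_iu_{i+1}.
\end{equation}

\subsection{Duality and dissipation}\label{sec:duality}
\begin{lemma}\label{lem:duality}
A pair $(K,\varepsilon)$ is admissible if and only if \eqref{eq:generic} holds for all solutions of \eqref{eq:adjoint}.
\end{lemma}
\begin{proof}
Testing \eqref{eq:control} with $q^n$ and summing in $n$ gives
\begin{equation}\label{eq:duality}
\langle y^N,q_T\rangle-\langle g,q^1\rangle=\dt\sum_{n=1}^N\langle v^n,\mathbf 1_\omega q^n\rangle .
\end{equation}
If the pair is admissible, the choice $g=q^1$ yields \eqref{eq:generic}.

Conversely, assume \eqref{eq:generic}. The linear form $(\mathbf 1_\omega q,q_T)\mapsto-\langle g,q^1\rangle$ is then dominated by the seminorm $\|g\|(K\|q\|_{\omega,N}+\varepsilon\|q_T\|)$. By the Hahn--Banach theorem, it can be written as $\dt\sum_n\langle v^n,\mathbf 1_\omega q^n\rangle-\langle f,q_T\rangle$ with $\|v\|_{\omega,N}\le K\|g\|$ and $\|f\|\le\varepsilon\|g\|$. For this control, \eqref{eq:duality} shows that $y^N=f$.
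\end{proof}

From now on we set $u^n=q^{N+1-n}$ and relabel the potential accordingly. The adjoint system becomes
\begin{equation}\label{eq:forward}
(\PP u)^n+b^nu^n=0,\qquad\text{that is,}\qquad u^{n-1}=\big(I+\dt(\A+b^n)\big)u^n .
\end{equation}
Here $u^0=q_T$, $u^N=q^1$ and $\|u\|_{\omega,N}=\|q\|_{\omega,N}$. If $b\ge0$, testing with $u^n$ gives
\begin{equation}\label{eq:decay}
\|u^n\|\le\|u^{n-1}\| .
\end{equation}

As in \cite{LMPZ}, an exponential change of unknown makes the potential nonnegative. Let $\vartheta=1-B\dt\in[1/2,1]$. Then $\vartheta^nu^n$ solves \eqref{eq:forward} with potential $b+B\in[0,2B]$ and time step $\dt/\vartheta\in[\dt,2\dt]$. With $N$ and $k$ fixed, a larger time step does not increase $\Lambda(\sigma_k)$ or $\rho_k$. Moreover $\vartheta^{-N}\le e^{2TB}$. It therefore suffices to prove Theorem \ref{th:obs} for $0\le b\le B$ and arbitrary $\dt>0$.

\subsection{Properties of the function $\Lambda$}
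The function $\Lambda$ is decreasing. Since $\arsinh$ is concave on $[0,\infty)$ and $\arsinh1>1/2$,
\begin{equation}\label{eq:L1}
\Lambda(\sigma/\lambda)\le\lambda\Lambda(\sigma)\quad(\lambda\ge1),\qquad \frac12\min\Big\{\frac1\sigma,\frac1h\Big\}\le\Lambda(\sigma)\le\frac1\sigma .
\end{equation}
The inequality $\log(1+x)\le\arsinh x$ gives
\begin{equation}\label{eq:L2}
(1+h/\sigma)^{1/h}\le e^{\Lambda(\sigma)} .
\end{equation}

\section{Proof of Theorem \ref{th:carleman}}\label{sec:carleman}
We compare the conjugated operator with its adjoint. Its space and time parts commute, so all mixed terms cancel and no Taylor expansion of the weight is needed.

\subsection{Step 1: Conjugation}
Let $r=|\omega|/2$, so that $2h\le r/5$. Fix smooth functions $\eta,\zeta$ with values in $[0,1]$ such that
\[
\eta(x)=\begin{cases}0,&|x-x_*|\le r/5,\\1,&|x-x_*|\ge2r/5,\end{cases}\qquad
\zeta(x)=\begin{cases}1,&|x-x_*|\le3r/5,\\0,&|x-x_*|\ge4r/5.\end{cases}
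\]
Set
\[
z^n=\theta_ne^{s\varphi}\eta U^n,\qquad X=e^{s\varphi}\A e^{-s\varphi},\qquad Y=\dt^{-1}I+X .
\]
Then $X^*=e^{-s\varphi}\A e^{s\varphi}$ and $z^0=z^{m+1}=0$. Also,
\[
G^n:=\theta_ne^{s\varphi}(\PP(\eta U))^n=Yz^n-\dt^{-1}w_nz^{n-1}\qquad(1\le n\le m+1).
\]

\subsection{Step 2: Estimate of the commutator}
The following lemma covers both the interior and the boundary nodes. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:comm}
Let $s\ge1$ and $h\le h_0$. If $z_i=0$ whenever $|x_i-x_*|\le2h$, then
\[
Q(z):=\|Xz\|^2-\|X^*z\|^2\ge4\Gamma\|z\|^2 .
\]
\end{lemma}

Define $H^n=Y^*z^n-\dt^{-1}w_{n+1}z^{n+1}$ for $0\le n\le m$. The cross terms in $\sum\|G^n\|^2$ and in $\sum\|H^n\|^2$ are both equal to $-2\dt^{-1}\sum_{n=2}^mw_n\langle Yz^n,z^{n-1}\rangle$. Moreover $\|Yz\|^2-\|Y^*z\|^2=Q(z)$. Consequently
\[
\sum_{n=1}^{m+1}\|G^n\|^2-\sum_{n=0}^m\|H^n\|^2=\sum_{n=1}^m\Big(Q(z^n)+\frac{w_{n+1}^2-w_n^2}{\dt^2}\|z^n\|^2\Big).
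\]
Lemma \ref{lem:comm} and \eqref{eq:timeweight} now give
\begin{equation}\label{eq:step2}
3\Gamma\sum_{n=1}^m\|z^n\|^2\le\sum_{n=1}^{m+1}\|G^n\|^2 .
\end{equation}

\subsection{Step 3: Back to the original unknown}
We have $\PP(\eta U)=\eta\PP U+[\A,\eta]U$. At an interior node,
\[
-h^2([\A,\eta]U)_i=(\eta_{i+1}-\eta_i)(U_{i+1}-U_i)+(\eta_i-\eta_{i-1})(U_i-U_{i-1})+(\eta_{i+1}-2\eta_i+\eta_{i-1})U_i .
\]
The commutator vanishes unless $|x_i-x_*|\le2r/5+h$, and in that case $\zeta_{i-1}=\zeta_i=\zeta_{i+1}=1$. Thus
\[
\|[\A,\eta]U^n\|^2\le C\big(\mathcal E(\zeta U^n)+\|U^n\|_\omega^2\big).
\]
We also have $\|e^{s\varphi}U^n\|^2\le\|e^{s\varphi}\eta U^n\|^2+e^{6s}\|U^n\|_\omega^2$ and $\Gamma\le e^{3s}$. Therefore \eqref{eq:step2} implies
\begin{equation}\label{eq:step3}
\Gamma\sum_{n=1}^m\theta_n^2\|e^{s\varphi}U^n\|^2\le C\sum_{n=1}^{m+1}\theta_n^2\|e^{s\varphi}(\PP U)^n\|^2+C\sum_{n=1}^m\theta_n^2\big(e^{6s}\mathcal E(\zeta U^n)+e^{9s}\|U^n\|_\omega^2\big).
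\end{equation}
To remove the local gradient term, test $(\PP U)^n$ with $\zeta^2U^n$ and use \eqref{eq:ims}:
\[
\mathcal E(\zeta U^n)\le\|(\PP U)^n\|\,\|U^n\|_\omega+\frac{\|\zeta U^{n-1}\|^2-\|\zeta U^n\|^2}{2\dt}+C\|U^n\|_\omega^2 .
\]
Multiply by $e^{6s}\theta_n^2$, sum by parts in $n$ and apply Young's inequality. This gives
\[
e^{6s}\sum_{n=1}^m\theta_n^2\mathcal E(\zeta U^n)\le\sum_{n=1}^m\theta_n^2\|(\PP U)^n\|^2+Ce^{12s}\sum_{n=1}^m\Big(\theta_n^2+\frac{(\theta_{n+1}^2-\theta_n^2)_+}{\dt}\Big)\|U^n\|_\omega^2 .
\]
Since $\varphi\ge0$, inserting this in \eqref{eq:step3} proves \eqref{eq:carleman}. \qed

\section{Observability and null controllability}\label{sec:control}

\subsection{Proof of Theorem \ref{th:obs}}
By Section \ref{sec:duality}, we may assume that $0\le b\le B$ and that $\dt>0$ is arbitrary. In this subsection $u$ denotes any solution of \eqref{eq:forward}, and
\[
\beta=1+B^{2/3},\qquad\Lambda_*=\Lambda(\sqrt{\dt}).
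\]
The estimates below are uniform in the potential, so they apply on any block of consecutive time steps.

Let $U$ and $\theta$ be as in Theorem \ref{th:carleman}, and put $F^n=(\PP U)^n+b^nU^n$. Since $\Gamma\ge s^3$, there is $s_*\ge1$, depending only on $\omega$, such that the potential can be absorbed in \eqref{eq:carleman} when $s\ge s_*\beta$. Using $0\le\varphi\le3$, we obtain for such $s$
\begin{equation}\label{eq:carlpot}
\Gamma\sum_{n=1}^m\theta_n^2\|U^n\|^2\le Ce^{6s}\sum_{n=1}^{m+1}\theta_n^2\|F^n\|^2+Ce^{12s}\sum_{n=1}^m\Big(\theta_n^2+\frac{(\theta_{n+1}^2-\theta_n^2)_+}{\dt}\Big)\|U^n\|_\omega^2 .
\end{equation}

We divide the time steps into two groups. The first $k$ steps produce the remainder $\rho_k$, at the price of a factor $e^{C\Lambda_*}$ (Propositions \ref{prop:exact} and \ref{prop:remainder}). The last $N-k$ steps compensate for this factor (Proposition \ref{prop:iteration}).

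\subsubsection{Observation without remainder}
\begin{proposition}\label{prop:exact}
If $k>d$, then $\|u^k\|\le e^{C(\beta+\Lambda_*)}\|u\|_{\omega,k}$.
\end{proposition}
\begin{proof}
We solve the scheme in the space direction, losing one time level at each node. Let $\gamma=\beta+2\dt^{-1/2}$, so that $\gamma^2\ge B+2/\dt$. Bernoulli's inequality and \eqref{eq:L2} give
\begin{equation}\label{eq:gamma}
\gamma\le(1+h\gamma)^{1/h}\le e^{\beta+2\Lambda_*}.
\end{equation}
Put $E=\max_{1\le n\le k}\|u^n\|_\omega$, and note that $E\le\gamma\|u\|_{\omega,k}$. Let $x_p$ be the first node of $\omega$, so that $1\le p\le d$. For $1\le j\le p$ define
\[
V_j=\max_{j+1\le n\le k}|u^n_{p-j}|,\qquad W_j=\max_{j+1\le n\le k}\frac{|u^n_{p-j}-u^n_{p-j+1}|}{h}.
\]

We first bound $V_1$ and $W_1$. For $2\le n\le k$, equation \eqref{eq:forward} gives $\|\A u^n\|_\omega\le\gamma^2E$. Let $l$ be the affine function that agrees with $u^n$ at $x_{p-1}$ and $x_p$. Summing second differences twice, we get $|u^n_i-l(x_i)|\le\|\A u^n\|_\omega$ for $x_i\in\omega$. Hence $\|l\|_\omega\le2\gamma^2E$. For $h\le h_0$, both coefficients of an affine function $l$ are bounded by $C\|l\|_\omega$. Therefore $V_1+W_1\le C\gamma^2E$.

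Now let $1\le j\le p-1$. The equation at the interior node $p-j$, at the times $n\ge j+2$, yields
\[
W_{j+1}\le W_j+h\gamma^2V_j,\qquad V_{j+1}\le V_j+hW_{j+1}.
\]
It follows that $\gamma V_{j+1}+W_{j+1}\le(1+h\gamma)^2(\gamma V_j+W_j)$. Since $p\le1/h$,
\[
\max_{0\le i<p}|u_i^k|\le C\gamma^2(1+h\gamma)^{2/h}E .
\]
The nodes to the right of $\omega$ are treated by symmetry, and $\|u^k\|_\omega\le E$. We conclude by \eqref{eq:gamma}.
\end{proof}

\subsubsection{The remainder for $k\le d$}
\begin{lemma}\label{lem:factorial}
There is $C_1>0$, depending only on $\omega$, such that for every $m\ge1$
\[
\|u^m\|\le e^{C_1(m+\beta)}\big(\|u\|_{\omega,m}+(m^2\dt)^{-m}\|u^0\|\big).
\]
\end{lemma}
\begin{proof}
If $m^2\dt<1$, this follows from \eqref{eq:decay}. Assume $m^2\dt\ge1$, and set $s=m+s_*\beta$ and $\nu=m^3\dt^2$. Then $1/m\le\nu\le\Gamma\dt^2$. Choose
\[
\theta_n^2=\frac{\nu^{\,n-m}}{(m-n)!}\quad(0\le n\le m),\qquad\theta_{m+1}=0 .
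\]
We have $w_n^2=\nu(m+1-n)$ for $1\le n\le m+1$, so \eqref{eq:timeweight} holds. Furthermore $\theta_m=1$ and $\theta_n^2\le m^{m-n}/(m-n)!\le e^m$.

Apply \eqref{eq:carlpot} with $U^n=u^n$ for $1\le n\le m$ and $U^0=U^{m+1}=0$. Here $F^1=u^0/\dt$ and $F^n=0$ for $2\le n\le m$, while $F^{m+1}$ has weight zero. Keeping only $n=m$ on the left, we get
\[
\|u^m\|^2\le Ce^{6s}\frac{\theta_1^2}{\nu}\|u^0\|^2+Ce^{12s+m}(1+\dt^{-1})\dt^{-1}\|u\|_{\omega,m}^2 .
\]
It remains to note that $\dt^{-1}\le m^2$ and
\[
\frac{\theta_1^2}{\nu}=\frac{m^m}{(m-1)!}(m^2\dt)^{-2m}\le me^m(m^2\dt)^{-2m}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:remainder}
If $0\le k\le d$, then
\[
\|u^k\|\le e^{C(\beta+\Lambda_*)}\big(\|u\|_{\omega,k}+(1+ck^2\dt)^{-k}\|u^0\|\big).
\]
\end{proposition}
\begin{proof}
Set
\[
c_1=\frac{e^{-2C_1}}{36},\qquad k_0=3\max\Big\{\beta,\Big(\frac{2e^{4C_1}}{c_1\dt}\Big)^{1/2}\Big\},\qquad R=e^{C_1(k_0+\beta)}\le e^{C(\beta+\dt^{-1/2})}.
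\]
We show by induction that, for all $k\ge1$,
\begin{equation}\label{eq:induction}
\|u^k\|\le R\big((2-2^{1-k})\|u\|_{\omega,k}+(c_1k^2\dt)^{-k}\|u^0\|\big).
\end{equation}
For $k\le k_0$ this follows from Lemma \ref{lem:factorial}. For $k>k_0$, let $j=\lfloor k/2\rfloor$ and $m=k-j$. Then $k/3\le j\le m\le2j$ and $m\ge\beta$. Apply Lemma \ref{lem:factorial} to the first $m$ steps and the induction hypothesis to the next $j$ steps:
\[
\|u^k\|\le R(2-2^{1-j})\|u\|_{\omega,k}+R(c_1j^2\dt)^{-j}e^{2C_1m}\big(\|u\|_{\omega,k}+(m^2\dt)^{-m}\|u^0\|\big).
\]
The choice of $k_0$ gives $(c_1j^2\dt)^{-j}e^{2C_1m}\le2^{-j}$, and $2-2^{1-j}+2^{-j}\le2-2^{1-k}$. Since $j\ge k/3$ and $m\ge k/2$, we also have
\[
(c_1j^2\dt)^{-j}e^{2C_1m}(m^2\dt)^{-m}\le9^j(4c_1e^{2C_1})^m(c_1k^2\dt)^{-k}=9^{j-m}(c_1k^2\dt)^{-k}.
\]
This proves \eqref{eq:induction}.

Now let $c=c_1/2$ and $k\le d$, so that $k\le1/h$. If $ck^2\dt\ge1$, then $c_1k^2\dt\ge1+ck^2\dt$. Also $\dt^{-1/2}\le k\le1/h$, so $\dt^{-1/2}\le2\Lambda_*$ by \eqref{eq:L1}. The claim then follows from \eqref{eq:induction}.

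If $ck^2\dt<1$, then $k\le C\Lambda_*$ by \eqref{eq:L1}. Thus $(1+ck^2\dt)^{-k}\ge2^{-k}\ge e^{-C\Lambda_*}$, and the claim follows from \eqref{eq:decay}.
\end{proof}

\subsubsection{Reduction of the cost}
\begin{lemma}\label{lem:gauss}
After increasing $s_*$, the following holds. If $m\ge1$ and
\[
\max\{s_*\beta,\ 100\Lambda(m\dt)\}\le s\le m/320,
\]
then $\|u^m\|\le e^{7s}\|u\|_{\omega,m}+e^{-16s}\|u^0\|$.
\end{lemma}
\begin{proof}
Let $\tau=m\dt$ and $\mu=320s\le m$. By convexity of $\sinh$, we have $\sinh(sh)\ge100h/\tau$. Hence $\Gamma\tau^2\ge10^4s\ge30\mu$.

Take $\theta_n=\exp(-\mu(n/m-1/2)^2)$. For $n\ge1$,
\[
\log w_n=\mu(m+1-2n)/m^2\le\mu/m\le1 .
\]
Therefore
\[
w_n^2-w_{n+1}^2\le\frac{4e^2\mu}{m^2}\le\Gamma\dt^2,\qquad\frac{(\theta_{n+1}^2-\theta_n^2)_+}{\dt}\le\frac{2\mu}{\tau}.
\]

Let $\chi_n=\min\{1,\,8n/m,\,8(1-n/m)\}$ and $U^n=\chi_nu^n$ for $0\le n\le m$, and let $U^{m+1}=0$. Then $F^{m+1}=0$. For $1\le n\le m$, \eqref{eq:forward} and \eqref{eq:decay} give
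\[
F^n=\frac{\chi_n-\chi_{n-1}}{\dt}\,u^{n-1},\qquad\|F^n\|\le\frac8\tau\|u^0\| .
\]
If $F^n\ne0$, then $|n/m-1/2|\ge1/4$, so $\theta_n^2\le e^{-40s}$. On the other hand, at least $m/\sqrt\mu$ indices satisfy $|n/m-1/2|\le\mu^{-1/2}$. For these indices, $\chi_n=1$, $\theta_n\ge e^{-1}$ and $\|u^n\|\ge\|u^m\|$. Thus \eqref{eq:carlpot} yields
\[
\|u^m\|^2\le C\frac{\sqrt\mu}{\Gamma\tau^2}e^{-34s}\|u^0\|^2+Ce^{12s}\sqrt\mu\Big(\frac1{\Gamma\tau}+\frac\mu{\Gamma\tau^2}\Big)\|u\|_{\omega,m}^2 .
\]
Since $\Gamma\tau^2\ge\mu$ and $\Gamma\tau\ge\sqrt{\Gamma\mu}\ge1$, the right-hand side is at most
\[
Ce^{-34s}\|u^0\|^2+C\sqrt s\,e^{12s}\|u\|_{\omega,m}^2 .
\]
The lemma follows if $s_*$ is large enough.
\end{proof}

We iterate this estimate over dyadic blocks of time. The procedure is that of Lebeau and Robbiano \cite{LR}, applied directly to the observability inequality as in \cite{Miller10}.

\begin{proposition}\label{prop:iteration}
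For every $L\ge1$ there is $C_L$, depending only on $\omega$ and $L$, such that for all $m\ge0$
\[
\|u^m\|\le e^{C_L\left(\beta+\Lambda(m\dt+\sqrt{\dt})\right)}\big(\|u\|_{\omega,m}+e^{-L\Lambda_*}\|u^0\|\big).
\]
\end{proposition}
\begin{proof}
Let $\tau=m\dt$ and $D=\max\{640L,s_*\}$. If $\tau\le2D\sqrt{\dt}$, then $\Lambda_*\le(2D+1)\Lambda(\tau+\sqrt{\dt})$ by \eqref{eq:L1}. In this case, and also when $\Lambda_*\le D\beta$, the result follows from \eqref{eq:decay}. We may therefore assume
\[
m>2D\dt^{-1/2},\qquad D\beta<\Lambda_*\le\dt^{-1/2}.
\]

Let $\bar m=\lceil D\dt^{-1/2}\rceil\le2D\dt^{-1/2}$. Let $J\ge0$ be the largest integer with $(2^{J+1}-1)\bar m\le m$. For $0\le j\le J$ set
\[
m_j=2^{J-j}\bar m,\qquad s_j=LD\big(\beta+\Lambda(m_j\dt)\big).
\]
Then $\sum_jm_j\le m<4m_0$. Both $\beta$ and $\Lambda(m_j\dt)$ are at most $D^{-1}\dt^{-1/2}$, so
\[
320s_j\le640L\dt^{-1/2}\le m_j .
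\]
Hence Lemma \ref{lem:gauss} applies to each pair $(m_j,s_j)$. By \eqref{eq:L1},
\begin{equation}\label{eq:sj}
s_{j+1}\le2s_j,\qquad s_J\ge\tfrac12L\Lambda_*,\qquad s_0\le8LD\big(\beta+\Lambda(\tau+\sqrt{\dt})\big).
\end{equation}

Define $n_0=m$, $n_{j+1}=n_j-m_j$ and $\xi_j=e^{-7s_j}\|u^{n_j}\|$. Lemma \ref{lem:gauss}, used between the times $n_{j+1}$ and $n_j$, gives
\[
\xi_j\le\|u\|_{\omega,m}+e^{-23s_j}\|u^{n_{j+1}}\| .
\]
For $j<J$ the last term is at most $e^{-9s_j}\xi_{j+1}\le\xi_{j+1}/2$. For $j=J$ it is at most $e^{-L\Lambda_*}\|u^0\|$. Therefore $\xi_0\le2\|u\|_{\omega,m}+e^{-L\Lambda_*}\|u^0\|$, and the bound on $s_0$ in \eqref{eq:sj} completes the proof.
\end{proof}

\subsubsection{End of the proof}
Propositions \ref{prop:exact} and \ref{prop:remainder} provide $C_2\ge1$ such that, for $0\le k\le N$,
\[
\|u^k\|\le e^{C_2(\beta+\Lambda_*)}\big(\|u\|_{\omega,N}+\rho_k\|u^0\|\big).
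\]
Proposition \ref{prop:iteration} with $L=C_2$, applied to the last $N-k$ steps, gives
\[
\|u^N\|\le e^{C(\beta+\Lambda(\sigma_k))}\big(\|u\|_{\omega,N}+e^{-C_2\Lambda_*}\|u^k\|\big).
\]
Substituting the first inequality in the second proves \eqref{eq:obs}. \qed

\subsection{Proof of Theorem \ref{th:sharp}}
We return to potentials of arbitrary sign satisfying \eqref{eq:standing}. By symmetry we assume $\ell=a_0$, so that $x_d$ is the first node of $\omega$. We prescribe $u^k=f$ and solve \eqref{eq:forward} in both time directions. The vector $f$ will satisfy
\begin{equation}\label{eq:f}
f\ge0,\qquad\langle f,\mathbf 1\rangle=1,\qquad\|f\|\le C,\qquad f_i=0\ \text{ for } i>d/2 .
\end{equation}

\emph{Step 1: the times $n\le k$.} We choose $f$ so that, in addition,
\begin{equation}\label{eq:past}
\|u\|_{\omega,k}=0,\qquad\|u^0\|\le Ce^{TB}(1+Ck^2\dt)^k .
\end{equation}
By \eqref{eq:forward}, each backward step enlarges the support by at most one node on each side.

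If $k\ge d/16$, take $f=(1,0,\dots,0)$. For $1\le n\le k$, the vector $u^n$ is supported in $i\le k-n<d$. Moreover $\|u^0\|\le(1+B\dt+4\dt/h^2)^k$ and $1/h\le16k/\ell$. This gives \eqref{eq:past}.

Now let $k<d/16$ and $b=0$. Let $\tilde f$ be constant on the nodes $d/4\le i\le3d/8$ and zero elsewhere, with $\langle\tilde f,\mathbf 1\rangle=1$. There are at least $d/16$ such nodes, so $\|\tilde f\|^2\le16/\ell$. If $k=0$, take $f=\tilde f$. Otherwise set
\[
p=\Big\lfloor\frac d{16k}\Big\rfloor\ge\frac d{32k},\qquad(Sz)_i=\frac1p\sum_{j=0}^{p-1}z_{i-j},\qquad f=S^{2k}\tilde f .
\]
Then $f$ is supported in $d/4\le i\le d/2$ and satisfies \eqref{eq:f}. The vectors $u^0,\dots,u^k$ are supported in $3\le i<d$. On them, $\A$ acts as the second difference operator on $\mathbb Z$, which commutes with $S$.

Since $(Sz)_i-(Sz)_{i-1}=(z_i-z_{i-p})/p$, the operator $(I+\dt\A)S^2$ has norm at most $1+4\dt/(ph)^2$ on square-summable sequences on $\mathbb Z$. As $u^0=((I+\dt\A)S^2)^k\tilde f$ and $ph\ge\ell/(32k)$, we obtain \eqref{eq:past}.

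\emph{Step 2: the final state.} The matrix $I+\dt(\A+b^n)$ has nonpositive off-diagonal entries and positive row sums. Its inverse therefore preserves nonnegativity, so $u^n\ge0$ for $n\ge k$. Since $\A\mathbf 1=0$, we have $\langle u^{n-1},\mathbf 1\rangle\le(1+B\dt)\langle u^n,\mathbf 1\rangle$ for $n>k$. Hence
\begin{equation}\label{eq:mass}
\sqrt3\,\|u^N\|\ge\langle u^N,\mathbf 1\rangle\ge e^{-TB}.
\end{equation}

\emph{Step 3: the observation for $n>k$.} We use the exponential weight method of Davies \cite{Davies}. The idea of bounding the cost from below through off-diagonal decay is taken from Miller \cite{Miller04}.

Let $\epsilon=\ell/8$, $\sigma=\sigma_k$ and $s=\epsilon\Lambda(\sigma)$. By \eqref{eq:form},
\[
\langle e^{sx}\A e^{-sx}z,z\rangle=\frac1h\sum_{i=0}^M\big(z_i^2+z_{i+1}^2-2\cosh(sh)z_iz_{i+1}\big)\ge-\lambda\|z\|^2,\qquad\lambda:=\frac{2(\cosh(sh)-1)}{h^2}.
\]
For $t\ge0$ we have $2(\cosh(\epsilon t)-1)\le2\epsilon^2(\cosh t-1)\le\epsilon^2t\sinh t$. Taking $t=h\Lambda(\sigma)$ gives $\lambda\le\epsilon^2\Lambda(\sigma)/\sigma$. Thus
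\[
\lambda\sigma\le\epsilon s,\qquad\lambda\dt\le\epsilon^2\dt/\sigma^2\le1/4 .
\]
Testing \eqref{eq:forward} with $e^{2sx}u^n$, we get
\[
\big(1-(\lambda+B)\dt\big)\|e^{sx}u^n\|\le\|e^{sx}u^{n-1}\| .
\]
Now $(1-t)^{-1}\le e^{2t}$ on $[0,3/4]$ and $(N-k)\dt\le\sigma$. So for $k<n\le N$,
\[
\|u^n\|_\omega\le e^{-sdh}\|e^{sx}u^n\|\le e^{-sdh+2\epsilon s+2TB}\,e^{sdh/2}\|f\|\le Ce^{2TB}e^{-\ell s/4}.
\]
Together with \eqref{eq:past}, this yields
\[
\|u\|_{\omega,N}\le Ce^{2TB}(T-k\dt)^{1/2}e^{-\ell^2\Lambda(\sigma_k)/32}.
\]
Inserting this bound, \eqref{eq:past} and \eqref{eq:mass} in \eqref{eq:generic} proves \eqref{eq:sharp}. \qed

\subsection{Proof of Theorem \ref{th:control}}
Part (i) follows from Theorem \ref{th:obs} and Lemma \ref{lem:duality}.

Suppose that $T\le T_*$, that is, $N\le d$. Assume again $\ell=a_0$. The solution of \eqref{eq:forward} with $u^N=(1,0,\dots,0)$ vanishes on $\omega$ for $1\le n\le N$. By \eqref{eq:duality}, the datum $g=(1,0,\dots,0)$ cannot be driven to zero.

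Suppose now that $N>d$. Part (i) with $k=d+1$ gives null controllability, with $\mathcal K\le K_{d+1}$. If $\dt\le1$, then $\sigma=\sigma_{d+1}+\dt\le2\sigma_{d+1}$, so $\Lambda(\sigma_{d+1})\le2\Lambda(\sigma)$. If $\dt>1$, then $\Lambda(\sigma_{d+1})\le1$. This proves the upper bound. The lower bound follows from Lemma \ref{lem:duality} and Theorem \ref{th:sharp} with $k=d$ and $\varepsilon=0$. \qed

\subsection{Proof of Corollary \ref{cor}}
(a) We have $0<T_*-\ell\dt/h\le\dt$. If $\limsup\dt/h<T/\ell$, then $T-T_*$ is eventually bounded below by a positive number, and $\mathcal K$ is bounded. Otherwise there is a subsequence along which either $T\le T_*$ or $0<T-T_*\to0$. In the first case null controllability fails. In the second, $\Lambda(\sigma)\to\infty$ by \eqref{eq:L1}, so $\mathcal K\to\infty$.

(b) Take $k=\lceil(1-\delta/2)N\rceil$. Then $\sigma_k\to\delta T/2$, so $K_k$ stays bounded. Moreover
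\[
\rho_k\le(1+cTN/4)^{-(1-\delta/2)N}.
\]
The first assertion follows from Theorem \ref{th:control}(i).

For the converse, let $\delta<1/2$, $N\le d$ and $k=\lfloor(1-2\delta)N\rfloor$. Since $1/h\ge N$, \eqref{eq:L1} gives $\Lambda(\sigma_k)\ge1/(6\delta T)$ for large $N$. Choose $\delta$ so small that the first term of \eqref{eq:sharp} is at most half of its right-hand side. With $\varepsilon=N^{-(1-\delta)N}$, the second term is at most $N^{-(1-\delta)N}(1+CTN)^{(1-2\delta)N}$, which tends to zero. Thus \eqref{eq:sharp} fails for large $N$, and the pair is not admissible. \qed

\section{Comments}\label{sec:comments}
Theorems \ref{th:carleman} and \ref{th:obs}, and the upper bounds in Theorem \ref{th:control}, remain true under the Dirichlet conditions $u_0=u_{M+1}=0$. In Appendix \ref{app} one sets $z_0=0$ and omits the boundary row. The first line of the right-hand side of \eqref{eq:Q} is then $2\sinh(2\alpha_0)z_1^2\ge0$, and the rest of the proof is unchanged.

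If $h$ is fixed and $\dt\to0$, then $T_*\to0$. For continuous potentials, passing to the limit in \eqref{eq:obs} shows that the semi-discrete system is observable uniformly in $h$, with no remainder. For the one-dimensional Laplacian on a uniform mesh, this removes the remainder of \cite{BLR}.

Uniformity in the potential also gives exact controls for semilinear schemes. Replace $b^ny^n$ in \eqref{eq:control} by $f(y^n)$, where $f\in C^1(\mathbb R)$, $f(0)=0$ and $|f'|\le B$, and let $T>T_*$. Given a sequence $\bar y$, set $b_i^n=\int_0^1f'(t\bar y_i^n)\,dt$. Consider the solutions of \eqref{eq:control} with $y^N=0$ and $\|v\|_{\omega,N}\le K_{d+1}\|g\|$. They form a nonempty convex set, bounded independently of $\bar y$, and this set-valued map has a closed graph. Kakutani's theorem then provides a null control for the semilinear scheme with the same bound.

Several questions remain open. We have not determined the best constants $c$ and $C$, nor whether the term $B^{2/3}$ is optimal. For $k<d/16$, Theorem \ref{th:sharp} is proved only for $b=0$. Finally, the argument uses the uniform mesh and the single space dimension. In higher dimensions Kavian's example excludes exact null controllability for general $\omega$, and our method does not identify the optimal remainder there.

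\appendix
\section{Proof of Lemma \ref{lem:comm}}\label{app}
Split $z$ into its parts on the left and on the right of $x_*$. Their images under $X$ have disjoint supports, and so do their images under $X^*$. Hence $Q$ is additive under this splitting. By symmetry, we may assume that $z$ is supported in $x_i<x_*-2h$.

Only the values of $\varphi$ to the left of $x_*$ then matter. We may thus replace $\varphi$ by $(2-x_*+x)^2-1$ and extend $z$ by zero to all $i\ge0$. Set $\alpha_i=s(\varphi(x_{i+1})-\varphi(x_i))$. Then
\begin{equation}\label{eq:alpha}
\alpha_i=\alpha_0+i\kappa,\qquad\alpha_0\ge2sh,\qquad\kappa=2sh^2\le h\alpha_0 .
\end{equation}

\subsection{Interior terms}
We have
\[
h(Xz)_0=z_0-e^{-\alpha_0}z_1,\qquad h^2(Xz)_i=2z_i-e^{-\alpha_i}z_{i+1}-e^{\alpha_{i-1}}z_{i-1}\quad(i\ge1).
\]
The formulas for $X^*$ are obtained by changing the sign of every $\alpha_i$. The node $0$ contributes
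\[
h\big(4\sinh\alpha_0\,z_0z_1-2\sinh(2\alpha_0)z_1^2\big)
\]
to $h^3Q(z)$. A node $i\ge1$ contributes
\[
2\sinh(2\alpha_{i-1})z_{i-1}^2-2\sinh(2\alpha_i)z_{i+1}^2+8\sinh\alpha_i\,z_iz_{i+1}-8\sinh\alpha_{i-1}\,z_{i-1}z_i-4\sinh\kappa\,z_{i-1}z_{i+1}.
\]
Summing these contributions, we obtain
\begin{equation}\label{eq:Q}
\begin{split}
h^3Q(z)={}&2\sinh(2\alpha_0)z_0^2-4(2-h)\sinh\alpha_0\,z_0z_1+2(1-h)\sinh(2\alpha_0)z_1^2\\
&+2\sum_{i\ge1}\big(\sinh(2\alpha_i)-\sinh(2\alpha_{i-1})\big)z_i^2-4\sinh\kappa\sum_{i\ge1}z_{i-1}z_{i+1}.
\end{split}
\end{equation}
We use the two inequalities
\begin{gather*}
\sinh(2\alpha_i)-\sinh(2\alpha_{i-1})=2\sinh\kappa\,\cosh(\alpha_i+\alpha_{i-1})\ge2\sinh\kappa\,(1+2\sinh^2\alpha_0),\\
2\sum_{i\ge1}z_{i-1}z_{i+1}\le z_0^2-z_1^2+2\sum_{i\ge1}z_i^2 .
\end{gather*}
They give
\begin{equation}\label{eq:Q2}
h^3Q(z)\ge8\sinh\kappa\,\sinh^2\alpha_0\sum_{i\ge1}z_i^2+4\sinh\alpha_0\;\mathcal B,
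\end{equation}
where
\[
\mathcal B=(\cosh\alpha_0-\delta)z_0^2-(2-h)z_0z_1+\big((1-h)\cosh\alpha_0+\delta\big)z_1^2,\qquad\delta=\frac{\sinh\kappa}{2\sinh\alpha_0}.
\]
By \eqref{eq:alpha}, the first term on the right of \eqref{eq:Q2} is at least $4h^3\Gamma\sum_{i\ge1}hz_i^2$.

\subsection{Boundary terms}
By \eqref{eq:alpha} and the convexity of $\sinh$, we have $0<\delta\le h/2$. The coefficient of $z_1^2$ in $\mathcal B$ therefore lies in $(0,\cosh\alpha_0]$. The determinant of the quadratic form $\mathcal B$ is
\[
(1-h)\sinh^2\alpha_0+\delta(h\cosh\alpha_0-\delta)-\frac{h^2}4\ \ge\ \frac14\sinh^2\alpha_0,
\]
because $h\le1/2$ and $\sinh\alpha_0\ge h$. Minimizing over $z_1$, we find
\[
4\sinh\alpha_0\;\mathcal B\ge\sinh^2\alpha_0\,\tanh\alpha_0\;z_0^2\ge\sinh^2(2sh)\tanh(2sh)\,z_0^2 .
\]
For $t\ge0$, the inequality $2\cosh^2t\ge\cosh2t$ gives
\[
\sinh^2(2t)\tanh(2t)\ge2\sinh^2t\,\sinh(2t)\ge4t\sinh^2t .
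\]
With $t=sh$, the last term of \eqref{eq:Q2} is thus at least $4h^3\Gamma z_0^2$. Adding the two bounds gives $Q(z)\ge4\Gamma\|z\|^2$. \qed

\end{document}
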